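\documentclass{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate]{font=\upshape}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\bT{\mathbb{T}}
\newcommand\bD{\mathbb{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\Lie{\mathscr{L}}
\newcommand\orbit{\mathscr{O}}
\newcommand\DMfd{\mathsf{DMfd}}
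\newcommand\EG{\mathsf{EGpd}}
\newcommand\lsf{\mathrm{lsf}}
\newcommand\sfib{\mathrm{sf}}
\newcommand\id{\mathrm{id}}
\newcommand\pr{\mathrm{pr}}
\newcommand\pt{\mathrm{pt}}
\newcommand\bu{{\scriptscriptstyle\bullet}}
\newcommand\qu{/\kern-.7ex/_{\orbit}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator*\colim{colim}

\title[Lagrangian correspondences without transversality]{Composing shifted lagrangian correspondences without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that shifted lagrangian correspondences between derived Lie $n$-groupoids can always be composed. The composite is a derived Lie $\infty$-groupoid, finite-dimensional in each level, whose horn maps above level $n$ are weak equivalences. Such groupoids form a category of fibrant objects and their shifted symplectic structures are Morita invariant, which leads to a symplectic category with everywhere defined composition. As an application we perform symplectic reduction at an arbitrary orbit of a quasi-symplectic groupoid. For ordinary, group valued and Poisson Lie group valued moment maps the reduced space is a quasi-smooth Lie $1$-groupoid. These results remove the transversality and linearization hypotheses from theorems of Cueca, Dorsch, Sjamaar and Zhu.
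\end{abstract}

\keywords{Derived Lie $n$-groupoids, fibrant replacement, shifted lagrangian correspondences, symplectic reduction, Morita invariance.}

\maketitle

\tableofcontents

\section{Introduction}

Lagrangian correspondences fail to be the morphisms of a category because they need not meet transversally \cite{Weinstein}. Derived geometry repairs this by using homotopy fibre products. For derived Artin stacks this is due to Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV} and to Calaque \cite{Calaque}. Recently Cueca, Dorsch, Sjamaar and Zhu \cite{CDSZ} set up a concrete smooth counterpart. Its objects, \emph{derived Lie $n$-groupoids}, are simplicial diagrams of finite-dimensional differential graded manifolds that satisfy the Kan conditions strictly.

Their composition theorem \cite[Thm.~1.2]{CDSZ} assumes that the two correspondences are levelwise transversal and that their fibre product is a derived Lie $n$-groupoid. Their reduction theorem \cite[Thm.~1.3]{CDSZ} assumes that the acting groupoid is symplectically linearizable at the chosen orbit. These hypotheses compensate for two problems that are left open there: the existence of fibrant replacements \cite[\S\,4.5]{CDSZ} and the transport of shifted forms along Morita morphisms \cite[\S\,5.4]{CDSZ}. In this paper we solve both problems.

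Call a derived Lie $\infty$-groupoid an \emph{essential $n$-groupoid} if its horn maps above level $n$ are weak equivalences of derived manifolds. Derived Lie $n$-groupoids, where these maps are isomorphisms, are examples. Our first result replaces the incomplete category of fibrant objects of \cite[Thm.~1.1]{CDSZ} with a complete one, which also incorporates the weak equivalences of derived manifolds.

\begin{theorem}[Thms.~\ref{thm:factor} and \ref{thm:cfo}]\label{thm:intro-cfo}
Let $n\in\N\cup\{\infty\}$. Essential $n$-groupoids form a category of fibrant objects whose fibrations are the strong fibrations and whose weak equivalences are the finite composites of Morita morphisms. In particular, fibrant replacements and homotopy pullbacks always exist.
\end{theorem}

Homotopy pullbacks of derived smooth stacks are available in the frameworks of Pridham \cite{Pridham13,Pridham18} and Nuiten \cite{Nuiten}, and \cite{Pridham18} treats shifted symplectic structures in that generality. The closest result to Thm.~\ref{thm:intro-cfo} that we know is due to Zeng \cite{Zeng}. It gives a category of fibrant objects made of Reedy fibrant diagrams of simplicial presheaves, each level being weakly equivalent to a representable one. The new point here is that every level is an actual finite-dimensional derived manifold and every horn map an actual locally split fibration. The usual Reedy argument does not apply, since derived manifolds have neither latching objects nor functorial path objects. We use instead a finite Koszul--Tate resolution to which the degeneracy maps can be lifted.

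Our second result confirms an expectation stated in the introduction of \cite{CDSZ}. For Lie $n$-groupoids it was announced by Getzler and proved by Weiershausen; see \cite[\S\,5.4]{CDSZ}. As in \cite{PTVV,Pridham18}, a shifted form is allowed to have infinitely many components. Without this convention the statement is false (Ex.~\ref{ex:product}).

\begin{theorem}[Thm.~\ref{thm:forms} and Cor.~\ref{cor:transport}]
Morita morphisms of derived Lie $\infty$-groupoids induce quasi-isomorphisms on the complexes of shifted $k$-forms. Between essential $n$-groupoids with $n<\infty$ they induce bijections on cohomology classes of $m$-shifted symplectic forms.
\end{theorem}

Together these give our main theorem.

\begin{theorem}[Thm.~\ref{thm:weinstein}]\label{thm:intro-main}
Let $n<\infty$. The $m$-shifted symplectic essential $n$-groupoids and the equivalence classes of lagrangian correspondences between them form a category. The composite of any two correspondences $L\colon G^1\dashrightarrow G^2$ and $L'\colon G^2\dashrightarrow G^3$ is the homotopy pullback
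\[
L\times_{G^2}P\times_{G^2}L',
\]
where $P$ depends only on $G^2$. It is equivalent to $L\times_{G^2}L'$ if the two maps to $G^2$ are levelwise transversal and one of them is a Kan fibration.
\end{theorem}

Our last result answers the question, raised in \cite[\S\,7]{CDSZ}, whether reduction can be carried out without linearization.

\begin{theorem}[Thm.~\ref{thm:reduction} and Cor.~\ref{cor:classical}]
Let $\Gamma$ be a $1$-shifted symplectic Lie groupoid, $M$ a hamiltonian $\Gamma$-space and $\orbit$ any orbit of $\Gamma$.
\begin{enumerate}
\item The symplectic quotient $M\qu\Gamma$ exists as a $0$-shifted symplectic essential $1$-groupoid. It is symplectically Morita equivalent to the quotients of \cite{CDSZ} when those are defined.
\item For hamiltonian and quasi-hamiltonian group actions, and for Poisson actions associated with a complete Manin triple, it can be taken to be a quasi-smooth derived Lie $1$-groupoid.
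\end{enumerate}
\end{theorem}

Part (2) was known for the zero orbit \cite{Sheshko,CDSZ} and for the unit element \cite{CDSZ}, in the Poisson case only for coboundary Lie bialgebras. For hamiltonian and quasi-hamiltonian actions the shifting trick offers another route to the remaining orbits.

One question remains open. We do not know whether the composite of two derived Lie $n$-groupoids is always equivalent to a derived Lie $n$-groupoid, and not merely to an essential one. We prove that this is so, with no transversality hypothesis, whenever the middle object is a Lie groupoid whose diagonal admits a spray (Thm.~\ref{thm:strict}). This is the source of part (2) above.

\section{Preliminaries}

This section fixes notation and lists the results that we import. Definitions not recalled here are those of \cite{CDSZ}. Manifolds are Hausdorff, second countable and of bounded dimension, and graded vector bundles have bounded total rank.

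\subsection{Derived manifolds}

We write $\DMfd$ for the category of derived manifolds. For $\cM\in\DMfd$ we denote by $|\cM|$ the body, by $(C(\cM),Q)$ the nonpositively graded algebra of global functions, by $\pi_0(\cM)$ the classical locus, and by $T_x\cM$ the tangent complex at $x\in\pi_0(\cM)$. For degree reasons $Q$ is linear over $C^\infty(|\cM|)$, and so is the Lie derivative $\Lie_Q$ on forms.

A morphism is a \emph{fibration} if it is surjective on all graded tangent spaces. It is \emph{\'etale} at a classical point if it induces a quasi-isomorphism of tangent complexes there. It is a \emph{weak equivalence} if it is bijective on classical loci and \'etale at every classical point. We use the following facts.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Transversal fibre products exist, and their classical loci and tangent complexes are the corresponding fibre products \cite[\S\,3.6]{CDSZ}. Hence a map between two transversal cospans that consists of weak equivalences induces a weak equivalence of fibre products. (Apply the five lemma to $0\to T(\cM\times_\cP\cN)\to T\cM\oplus T\cN\to T\cP\to0$.)
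\item\label{D2} $\DMfd$ is a category of fibrant objects \cite{BLX1}.
\item\label{D3} A weak equivalence induces a quasi-isomorphism on global functions \cite[Thm.~C]{BLX2}.
\item\label{D4} A fibration $f$ that is \'etale at a classical point $x$ has a section near $f(x)$ that passes through $x$ \cite[Thm.~A and \S\,2.1]{BLX2}.
\item\label{D5} A surjective fibration has a section near every non-classical point of its target \cite[Lemma~B.3]{CDSZ}.
\end{enumerate}

We also use three properties of any category of fibrant objects \cite{Brown}. Every morphism is a weak equivalence followed by a fibration. The base change of a weak equivalence along a fibration is a weak equivalence. Every morphism of the homotopy category has the form $gw^{-1}$ with $w$ an acyclic fibration.

\subsection{Higher groupoids}

Simplicial derived manifolds are denoted by $X$, $Y,\dots$. For a finite simplicial set $K$ let $X(K)$ be the presheaf $\Hom(K,X)$. For $f\colon X\to Y$ and $K\subseteq\Delta[k]$ put
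\[
f(K,k)=X(K)\times_{Y(K)}Y_k,\qquad H_{k,i}(f)=f(\Lambda^k_i,k),\qquad M_k(f)=f(\partial\Delta[k],k).
\]
The \emph{horn maps} of $f$ are the maps $X_k\to H_{k,i}(f)$ for $k\ge1$, and its \emph{matching maps} are the maps $X_k\to M_k(f)$ for $k\ge0$. The horn maps of $X$ are those of $X\to\pt$.

We need two classes of covers: the surjective fibrations ($\sfib$) and the locally split fibrations ($\lsf$). Both are closed under composition and base change. For $\tau\in\{\sfib,\lsf\}$ we call $f$ a \emph{$\tau$-Kan fibration} if each $H_{k,i}(f)$ is representable and each horn map is a $\tau$-cover. We call $X$ \emph{$\tau$-Kan} if $X\to\pt$ is a $\tau$-Kan fibration.

In the language of \cite{CDSZ}, $\lsf$-Kan fibrations are \emph{Kan fibrations} and $\lsf$-Kan objects are \emph{derived Lie $\infty$-groupoids}. A \emph{strong fibration} is a Kan fibration $f$ such that $f_0$ is a fibration. We call $f$ a \emph{Reedy cover} if each $M_k(f)$ is representable and each matching map is a surjective fibration. A \emph{hypercover} is a Reedy cover whose matching maps are locally split.

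An inclusion of finite simplicial sets is \emph{collapsible} if it is a composite of pushouts of horn inclusions, and $K$ is collapsible if the inclusion of some vertex is. The inclusions of the vertex $i$ in $\Delta[k]$ and in $\Lambda^k_i$ are collapsible, the latter by horns of dimension $<k$. The inclusion
\begin{equation}\label{eq:prism}
\partial\Delta[k]\times\Delta[1]\cup\Delta[k]\times\{0\}\subseteq\Delta[k]\times\Delta[1]
\end{equation}
is collapsible by horns of dimension $k+1$ \cite[proof of Lemma~3.3.3]{Hovey}. The next lemma collects standard arguments; compare \cite{Henriques,BG,RZ}.

\begin{lemma}\label{lem:horn}
Let $f\colon X\to Y$ be a morphism of simplicial derived manifolds.
\begin{enumerate}
\item\label{horn1} If $Y$ is $\tau$-Kan and $f$ is a $\tau$-Kan fibration, then $X$ is $\tau$-Kan. Such fibrations are closed under composition, and under those base changes to a $\tau$-Kan object that exist levelwise.
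\item\label{horn2} Let $X$, $Y$ be $\sfib$-Kan and let $K$ be collapsible. Then $X(K)$ and $Y(K)$ are representable. The map $X(K)\to Y(K)$ is a weak equivalence if $f$ is a levelwise weak equivalence, and a fibration if $f$ is a strong fibration.
\item\label{horn3} If the conditions for a Reedy cover hold in levels $<k$, then $M_k(f)$ is representable. A Reedy cover is an $\sfib$-Kan fibration and a levelwise fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subseteq K'\subseteq\Delta[k]$. If $K'$ is obtained from $K$ by filling a horn, resp.\ by attaching a simplex along its boundary, then $f(K',k)\to f(K,k)$ is a base change of a horn map, resp.\ of a matching map. Starting from $f(\emptyset,k)=Y_k$ we obtain \eqref{horn3}.

If $Y$ is $\tau$-Kan, the vertex maps $Y_k\to Y_0$ are covers, so $f(\{i\},k)=X_0\times_{Y_0}Y_k$ is representable. Hence $H_{k,i}(f)$ is representable as soon as the horn maps in levels $<k$ are covers. The horn maps of a composite or of a base change are composites of base changes of the given horn maps, so \eqref{horn1} follows by induction on $k$.

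For \eqref{horn2} use induction, first on the dimension of $K$ and then on the number of horns. Filling a horn gives $X(K')=X(K)\times_{X(\Lambda^l_j)}X_l$, a pullback along a fibration, and \ref{D1} applies. If $f$ is a strong fibration, then $X(K')\to X(K)\times_{Y(K)}Y(K')\to Y(K')$ is a base change of a horn map followed by a base change of $X(K)\to Y(K)$.
\end{proof}

The \emph{stalk} of $X$ at a point $x$ of a derived manifold $\cS$ is the simplicial set of germs at $x$ of morphisms $\cS\to X_\bu$. A \emph{stalkwise weak equivalence} is a morphism that induces weak homotopy equivalences on all stalks. A \emph{Morita morphism} of derived Lie $\infty$-groupoids is a levelwise or a stalkwise weak equivalence. By \cite[Thm.~1.1]{CDSZ} the hypercovers are exactly the Kan fibrations that are stalkwise weak equivalences, and $Y^I_k=Y(\Delta[k]\times\Delta[1])$ defines a path object. Consequently \cite[Lemma~2.4]{RZ} both projections $Y^I\to Y$ are hypercovers, and every morphism $f$ of derived Lie $\infty$-groupoids factors as
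\begin{equation}\label{eq:path}
X\xrightarrow{\ s\ }X\times_YY^I\xrightarrow{\ e\ }Y,
\end{equation}
where $e$ is a Kan fibration and $s$ is a section of the hypercover $\pr_1$. In general $e$ is not a strong fibration.

\subsection{Shifted symplectic and lagrangian structures}\label{sec:shifted}

Let $\hat\Omega^{a,b}(X_c)$ be the space of $a$-forms of internal degree $b$ on $X_c$ that are annihilated by all degeneracy maps. We define the complex $\mathcal{A}_k(X)$ by
\[
\mathcal{A}_k^r(X)=\prod_{a\ge k,\ a+b+c=r}\hat\Omega^{a,b}(X_c),\qquad D=\delta+(-1)^{b+c}(\Lie_Q+d),
\]
where $\delta$ is the simplicial differential. An \emph{$m$-shifted $k$-form} is an element of $\mathcal{A}_k^{m+k}(X)$. We call it \emph{finite} if it has finitely many nonzero components.

The \emph{tangent complex} $(\bT_xX,\bD)$ at $x\in\pi_0(X_0)$ is the direct sum total complex of the normalization of the simplicial complex $T_xX_\bu$, taken at the degenerate simplices on $x$. An $m$-shifted $2$-form $\alpha$ defines a map $\lambda^\alpha\colon\bT_xX\to\bT_x^*X[m]$, which is linear in $\alpha$ and natural in $X$, and which satisfies
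\begin{equation}\label{eq:lambda}
\lambda^\alpha\bD-\bD^*\lambda^\alpha=\lambda^{D\alpha};
\end{equation}
see \cite[\S\,5.3]{CDSZ}. Only finitely many components of $\alpha$ contribute to the pairing of two given vectors, so $\alpha$ need not be finite. A closed $m$-shifted $2$-form $\omega$ is \emph{symplectic} if $\lambda^\omega$ is a quasi-isomorphism at every classical point.

Let $(G,\omega)$ be $m$-shifted symplectic. An \emph{isotropic structure} on $\Phi\colon L\to G$ is an $(m-1)$-shifted $2$-form $\beta$ with $D\beta=\Phi^*\omega$. It is \emph{lagrangian} if at every classical point of $L_0$ the cochain map
\begin{equation}\label{eq:lag}
\N_L=\bT L\oplus\bT G[-1]\longrightarrow\bT^*L[m-1],\qquad(u,v)\longmapsto\lambda^\beta u-(\bT\Phi)^*\lambda^\omega v,
\end{equation}
is a quasi-isomorphism. Here $\N_L$ has the differential $(u,v)\mapsto(\bD u,\bT\Phi(u)-\bD v)$. By \eqref{eq:lambda}, adding an exact form to a symplectic form or to a lagrangian structure does not affect non-degeneracy. A \emph{lagrangian correspondence} $G^1\dashrightarrow G^2$ is a lagrangian in $(G^1\times G^2,-\omega^1+\omega^2)$. Its two projections are its \emph{legs}. A lagrangian structure on $L\to\pt$ is an $(m-1)$-shifted symplectic form on $L$.

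\section{Resolutions of derived manifolds}

This section contains three lemmas on derived manifolds. The first supplies the levels of our fibrant replacements, the second their Kan conditions, and the third their differential forms.

\subsection{A finite Koszul--Tate resolution}

The following construction kills cycles in the manner of Tate \cite{Tate}. The retraction is what makes it stop after finitely many steps.

\begin{lemma}\label{lem:tate}
Let $i\colon\cX\to\cM$ be a morphism of derived manifolds with a left inverse $\pi$. Then $i$ factors as $\cX\xrightarrow{j}\cR\to\cM\times\R\to\cM$ in such a way that
\begin{enumerate}
\item $j$ is a weak equivalence, and its $\R$-component is zero;
\item $|\cR|=|\cM|\times\R$, and $C(\cR)$ is the free graded commutative $C(\cM\times\R)$-algebra on the sections of a negatively graded vector bundle of finite rank over $|\cR|$.
\end{enumerate}
In particular $\cR\to\cM$ is a surjective fibration.
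\end{lemma}

\begin{proof}
Since $i$ has a left inverse, $|\cX|$ is a closed submanifold of $|\cM|$ and $i$ is injective on graded tangent spaces. Let $\nu^l$ be the cokernel of $T^l\cX\to i^*T^l\cM$, a vector bundle on $|\cX|$. Let $\cM_l$ be the derived manifold with body $|\cM|$ whose functions are generated by those of degree $\ge-l$ on $\cM$, and define $\cX_l$ likewise. The maps $\cM_l\to\cM_{l-1}$ are fibrations, and $\cM_l=\cM$ for large $l$. We construct a factorization $\cX_l\to\cR_l\to\cM_l$ of the required kind by induction on $l$.

Let $l=0$. Using a partition of unity, choose a section $\sigma$ of $\pi^*\nu^0$ that vanishes on $|\cX|$ and whose derivative along $|\cX|$ is the projection onto $\nu^0$. In some neighbourhood $U$ of $|\cX|$ it has no other zeroes. Choose a function $\chi$ that equals $1$ near $|\cX|$ and vanishes outside $U$. Let $t$ be the coordinate on $\R$, and let $\cR_0$ be the derived zero locus of $(\sigma,(1+t)\chi-1)$ on $|\cM|\times\R$. This section cuts out $|\cX|\times\{0\}$ transversally, so $\cX_0\to\cR_0$ is a weak equivalence.

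Let $l\ge1$. The map $C(\cR_{l-1})\to C(\cX_{l-1})$ is surjective because of $\pi$, so by \ref{D3} its kernel $J$ is acyclic. Let $W$ be the projective $C^\infty(|\cM|)$-module of sections of $\pi^*(\nu^l)^*$. Choose a module map
\[
\phi\colon W\longrightarrow\ker\bigl(i^*\colon C^{-l}(\cM)\to C^{-l}(\cX)\bigr)
\]
whose linear part along $|\cX|$ is the inclusion $(\nu^l)^*\subseteq i^*(T^l\cM)^*$. To obtain $\phi$, lift this inclusion to the bundle of functions of degree $-l$ over $|\cX|$, compose with $\id-\pi^*i^*$, and extend the resulting bundle map to $|\cM|$.

For $w\in W$ the function $Q\phi(w)$ has degree $1-l$. It therefore lies in $C(\cM_{l-1})$, and it is a cycle in $J$. Since $J$ is acyclic and $W$ is projective, there is a module map $h\colon W\to J^{-l}$ with $Qh=Q\phi$. We define $\cR_l$ by adjoining to the functions on $\cR_{l-1}\times_{\cM_{l-1}}\cM_l$ a copy $\{\bar w\}$ of $W$ in degree $-l-1$, with
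\[
Q\bar w=\phi(w)-h(w),\qquad j^*\bar w=0.
\]
Then $Q^2=0$, and $j\colon\cX_l\to\cR_l$ is a morphism.

The new variables have degree $\le-2$, so they do not affect the classical locus. Thus $\pi_0(\cR_l)$ consists of those $x\in\pi_0(\cX_{l-1})$ for which $i(x)\in\pi_0(\cM_l)$. Applying $\pi$ shows that this set is $\pi_0(\cX_l)$. At a classical point, $T\cX_l\to T\cX_{l-1}$ is surjective with kernel $T^l\cX$. The map $T\cR_l\to T\cR_{l-1}$ is surjective, and its kernel is the two-term complex $T^l\cM\to\nu^l$, whose differential is the projection up to sign. The map between these kernels is a quasi-isomorphism, so $j$ is \'etale by the five lemma.
\end{proof}

\subsection{Local splittings}

\begin{lemma}\label{lem:split}
Let $q\colon\cM\to\cN$ be a surjective fibration. Suppose that for every $y\in\pi_0(\cN)$ there are a morphism $u\colon\cU\to\cM$ and a point $x\in\pi_0(\cU)$ such that $qu(x)=y$ and $qu$ is \'etale at $x$. Then $q$ is locally split.
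\end{lemma}

\begin{proof}
By \ref{D5} we need only consider classical points $y$. Write $u=u'w$ with $w$ a weak equivalence and $u'$ a fibration. The fibration $qu'$ is \'etale at $w(x)$, so by \ref{D4} it has a section $s$ near $y$. Then $u's$ is a local section of $q$.
\end{proof}

\subsection{Differential forms}

\begin{lemma}\label{lem:omega}
A weak equivalence $f\colon\cM\to\cN$ induces a quasi-isomorphism $(\Omega^{a,\bu}(\cN),\Lie_Q)\to(\Omega^{a,\bu}(\cM),\Lie_Q)$ for every $a\ge0$.
\end{lemma}

\begin{proof}
Factor $f^*$ as
\[
\Omega^{a,\bu}(\cN)\longrightarrow C(\cM)\otimes_{C(\cN)}\Omega^{a,\bu}(\cN)\longrightarrow\Omega^{a,\bu}(\cM).
\]
The submodules of $\Omega^{a,\bu}(\cN)$ generated by the elements of degree $\ge-l$ form a finite filtration by subcomplexes. Each quotient is the tensor product of $C(\cN)$ with a projective $C^\infty(|\cN|)$-module, with differential $Q\otimes1$. So the first map is a quasi-isomorphism by \ref{D3}.

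The cone of the second map is the complex of sections of a sheaf $E$ of differential graded modules on $\cM$ that is locally free of finite rank. The differential is $C^\infty$-linear, so by a partition of unity it suffices to show that $E$ is locally acyclic. Near a non-classical point there is a function $\xi$ with $Q\xi=1$, and multiplication by $\xi$ contracts $E$.

At a classical point $x$ the fibre $E_x$ is the cone of the $a$-th graded exterior power of $(T_xf)^*$, which is acyclic. Lift a contraction of $E_x$ to a module endomorphism $h$ of $E$ near $x$. The module endomorphism $\Lie_Qh+h\Lie_Q$ is the identity on $E_x$. Its matrix is block triangular with respect to the degrees of the generators, with smooth functions in the diagonal blocks. Hence it is invertible near $x$. A complex with a null-homotopic automorphism is acyclic.
\end{proof}

\section{Fibrant replacement of derived higher Lie groupoids}

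In this section we construct fibrant replacements and prove Thm.~\ref{thm:intro-cfo}. We first resolve an arbitrary simplicial morphism and then show that the resolution inherits the Kan conditions.

\subsection{Reedy factorization}

\begin{proposition}\label{prop:reedy}
Let $f\colon X\to Y$ be a morphism of simplicial derived manifolds with $X$ nonempty. Then $f$ factors as $X\xrightarrow{j}\tilde X\xrightarrow{p}Y$, where $j$ is a levelwise weak equivalence and $p$ is a Reedy cover.
\end{proposition}

\begin{proof}
We build $\tilde X$, $j$ and $p$ one level at a time. We also build left inverses $r_k\colon\tilde X_k\to X_k$ of $j_k$ that commute with the degeneracy maps. They need not commute with the face maps. Suppose this has been done in levels $<k$. The object $M_k(p)$ depends only on those levels and on $Y$, and it is representable by Lemma~\ref{lem:horn}\eqref{horn3}.

\emph{Face maps.} Put $\cM=X_k\times M_k(p)$, and let $i\colon X_k\to\cM$ be the graph of the map with components $j_{k-1}d_0,\dots,j_{k-1}d_k,f_k$. It has the left inverse $\pr_1$. Let $j_k\colon X_k\to\tilde X_k=\cR$ be given by Lemma~\ref{lem:tate}. The projection $\cR\to X_k$ defines $r_k$. The projection $\cR\to M_k(p)$, which is a surjective fibration, defines $p_k$ and the face maps. For $k=0$ we are done.

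\emph{Degeneracy maps.} The simplicial identities prescribe the faces of a degenerate simplex and its image in $Y_k$. They thereby define morphisms $\sigma_a\colon\tilde X_{k-1}\to M_k(p)$ for $0\le a<k$. The morphisms $\tau_a=(s_ar_{k-1},\sigma_a)\colon\tilde X_{k-1}\to\cM$ satisfy $\tau_as_b=\tau_{b+1}s_a$ for $a\le b$, and $\tau_aj_{k-1}=is_a$. It remains to lift them to morphisms $\tilde s_a\colon\tilde X_{k-1}\to\cR$ such that
\begin{equation}\label{eq:degen}
\tilde s_as_b=\tilde s_{b+1}s_a\quad(a\le b),\qquad\tilde s_aj_{k-1}=j_ks_a.
\end{equation}

For a $(k-1)$-truncated cosimplicial complex $A$ put
\[
\mathsf{M}A=\{(x_0,\dots,x_{k-1})\in(A^{k-1})^k\mid s_b^*x_a=s_a^*x_{b+1}\text{ for }a\le b\}.
\]
The Dold--Kan decomposition identifies $\mathsf{M}A$ naturally with the sum of the normalized pieces $N^lA$ over all surjections $[k]\to[l]$ with $l<k$. Each $N^lA$ is a natural direct summand of $A^l$. The maps $j_l^*$ for $l<k$ are surjective quasi-isomorphisms by \ref{D3}, hence so is $\mathsf{M}C(\tilde X)\to\mathsf{M}C(X)$. Therefore the projection
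\[
B=\mathsf{M}C(\tilde X)\times_{\mathsf{M}C(X)}C(X_k)\longrightarrow C(X_k)
\]
is surjective with acyclic kernel. The morphisms $(\tau_a,0)$ and $(i,0)$ make $B$ a differential graded algebra over $C(\cM\times\R)$.

We claim that $j_k^*\colon C(\cR)\to C(X_k)$ lifts to a map $g\colon C(\cR)\to B$ of such algebras. Let $W^{-l}$ be the projective module of generators of degree $-l$, and suppose $g$ is defined on the generators of degree $>-l$. For $w\in W^{-l}$ the element $g(Qw)$ is then defined, and it is a cycle lying over $Qj_k^*w$. As $B\to C(X_k)$ is surjective with acyclic kernel, $B^{-l}$ surjects onto the module of pairs $(z,x)$ in which $x\in C^{-l}(X_k)$ and $z\in B^{1-l}$ is a cycle over $Qx$. By projectivity the map $w\mapsto(g(Qw),j_k^*w)$ lifts to $B^{-l}$. This proves the claim.

By Lemma~\ref{lem:tate}(2), an algebra map $C(\cR)\to C(\tilde X_{k-1})$ that extends $(\tau_a,0)^*$ is the same as a lift of $(\tau_a,0)$ to $\cR$. So the components of $g$ define morphisms $\tilde s_a$, and the equations that define $B$ are precisely \eqref{eq:degen}.
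\end{proof}

\subsection{The Kan conditions}

\begin{proposition}\label{prop:kan}
Let $X\xrightarrow{j}\tilde X\xrightarrow{p}Y$ be morphisms of simplicial derived manifolds. Suppose that $pj$ is a Kan fibration of derived Lie $\infty$-groupoids, $j$ is a levelwise weak equivalence, and $p$ is an $\sfib$-Kan fibration. Then $p$ is a Kan fibration and $\tilde X$ is a derived Lie $\infty$-groupoid.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:horn}, $\tilde X$ is $\sfib$-Kan and $X(\Lambda^k_i)\to\tilde X(\Lambda^k_i)$ is a weak equivalence. Base change along the fibration $Y_k\to Y(\Lambda^k_i)$ gives a weak equivalence $w\colon H_{k,i}(pj)\to H_{k,i}(p)$. Let $q\colon\tilde X_k\to H_{k,i}(p)$ be the horn map. A classical point of its target has the form $w(x)$ with $x$ classical. Choose a section $s$ of the horn map of $pj$ near $x$. Then $qj_ks=w$ near $x$, and this map is \'etale at $x$. By Lemma~\ref{lem:split}, $q$ is locally split. The last assertion follows from Lemma~\ref{lem:horn}\eqref{horn1}.
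\end{proof}

\subsection{Essential \texorpdfstring{$n$}{n}-groupoids}

\begin{definition}
Let $n\in\N\cup\{\infty\}$. An \emph{essential $n$-groupoid} is a derived Lie $\infty$-groupoid $X$ whose horn maps $X_k\to X(\Lambda^k_i)$ are weak equivalences for all $k>n$. We write $\EG_n$ for the category of these, with all simplicial morphisms. An \emph{equivalence} is a finite composite of Morita morphisms of derived Lie $\infty$-groupoids.
\end{definition}

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item\label{closure1} If two derived Lie $\infty$-groupoids are related by a levelwise weak equivalence and one of them lies in $\EG_n$, so does the other.
\item\label{closure2} Pullbacks of strong fibrations exist in $\EG_n$, are computed levelwise, and are strong fibrations. The same holds for derived Lie $n$-groupoids.
\item\label{closure3} If $Y\in\EG_n$, then $Y^I\in\EG_n$.
\end{enumerate}
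\end{lemma}

\begin{proof}
Part \eqref{closure1} follows from Lemma~\ref{lem:horn}\eqref{horn2}.

Let $X\to Y$ be a strong fibration and $Z\to Y$ any morphism. By Lemma~\ref{lem:horn} the maps $X_k\to Y_k$ and $X(\Lambda^k_i)\to Y(\Lambda^k_i)$ are fibrations, and $X\times_YZ\to Z$ is a strong fibration. The horn maps of $X\times_YZ$ are the fibre products of those of $X$, $Y$ and $Z$. So \eqref{closure2} follows from \ref{D1}.

The inclusion $\Lambda^k_i\times\Delta[1]\subseteq\Delta[k]\times\Delta[1]$ is collapsible by horns of dimension $\ge k$. Indeed, first fill $\Delta[k]\times\{0\}$, then apply \eqref{eq:prism} to the $i$-th face, and then apply it to $\Delta[k]$. For $k>n$ the horn maps of $Y^I$ are therefore composites of base changes of acyclic fibrations. This proves \eqref{closure3}.
\end{proof}

\begin{theorem}\label{thm:factor}
Every morphism $f\colon X\to Y$ in $\EG_n$ factors in $\EG_n$ as
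\[
X\xrightarrow{\ s\ }X\times_YY^I\xrightarrow{\ j\ }\tilde X\xrightarrow{\ p\ }Y,
\]
where $s$ is a section of a hypercover, $j$ is a levelwise weak equivalence and $p$ is a strong fibration. If $X$ is nonempty, $p$ can be taken to be a Reedy cover.
\end{theorem}

\begin{proof}
If $X$ is empty, $f$ is already a strong fibration. Otherwise apply Prop.~\ref{prop:reedy} to the Kan fibration $e$ of \eqref{eq:path}. By Lemma~\ref{lem:horn}\eqref{horn3} and Prop.~\ref{prop:kan}, the resulting Reedy cover $p$ is a strong fibration. All the objects lie in $\EG_n$ by Lemma~\ref{lem:closure}.
\end{proof}

\begin{remark}
The size of the replacement is controlled. Lemma~\ref{lem:tate} raises the amplitude by at most $1$. Hence, if all levels of $X$ and $Y$ have amplitude $\le a$, then $\tilde X_k$ has amplitude $\le a+k+1$.
\end{remark}

\subsection{The category of fibrant objects \texorpdfstring{$\EG_n$}{EGpd}}

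\begin{theorem}\label{thm:cfo}
With the strong fibrations and the equivalences, $\EG_n$ is a category of fibrant objects. Every equivalence in $\EG_n$ is a composite, within $\EG_n$, of sections of hypercovers, levelwise weak equivalences and hypercovers.
\end{theorem}

The proof uses two general results. First, the localization of a category of fibrant objects to an $\infty$-category preserves the terminal object and pullbacks along fibrations; see \cite[Prop.~7.5.6]{Cisinski} and \cite[Thm.~5.13]{Carchedi}. Second, call a map of simplicial spaces a \emph{Kan fibration}, resp.\ a \emph{trivial fibration}, if its homotopy horn maps, resp.\ its homotopy matching maps, are surjective on path components. Then a map is a trivial fibration if and only if it is a Kan fibration and its geometric realization is a homotopy equivalence. This is part of the Kan--Quillen model structure of Mazel-Gee \cite{MG}. Realization is also used to detect weak equivalences in \cite{Nuiten,Zeng}.

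\begin{proof}
For a derived manifold $\cS$ and a classical point $x\in\cS$ define a functor from $\DMfd$ to spaces by
\[
F(\cM)=F_{\cS,x}(\cM)=\colim_{\cU\ni x}\Map(\cU,\cM).
\]
Here $\cU$ runs over the open neighbourhoods of $x$, and $\Map$ is the mapping space in the $\infty$-categorical localization of $\DMfd$. Each $F$ inverts weak equivalences and preserves the point and pullbacks along fibrations.

\emph{Step 1: a surjective fibration $q\colon\cM\to\cN$ is locally split if and only if every $F(q)$ is surjective on components.} A component of $F(\cN)$ is represented by a fraction $gw^{-1}$ with $w$ an acyclic fibration. By \ref{D4}, $w$ has a section near $x$, so the component is represented by a morphism $\cU\to\cN$. If $q$ is locally split, this morphism lifts near $x$.

Conversely, let $y\in\pi_0(\cN)$ and take $F=F_{\cN,y}$. Surjectivity gives a neighbourhood $\cU$ of $y$ and a morphism $u\colon\cU\to\cM$ such that $qu$ equals the inclusion in the homotopy category. The set-valued functors $\cM\mapsto\pi_0(\cM)$ and $\cM\mapsto\coprod_{z\in\pi_0(\cM)}H^\bu(T_z\cM)$ invert weak equivalences. So $qu(y)=y$ and $qu$ is \'etale at $y$, and Lemma~\ref{lem:split} applies.

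\emph{Step 2: horn and matching maps.} In the proof of Lemma~\ref{lem:horn}, the horn objects of a Kan fibration of derived Lie $\infty$-groupoids and the matching objects of a Reedy cover were built by iterated pullback along fibrations. So $F$ takes them to the corresponding homotopy horn and matching objects. By Step~1, $F$ takes Kan fibrations to Kan fibrations, and a Reedy cover $p$ is a hypercover if and only if every $F(p)$ is a trivial fibration.

\emph{Step 3: the equivalences.} Let $\mathsf{W}$ be the class of morphisms $f$ of derived Lie $\infty$-groupoids such that every $F(f)$ realizes to a homotopy equivalence. It has the two-out-of-three property and contains the levelwise weak equivalences. By Step~2 it contains the hypercovers, and hence their sections. If $f$ is a stalkwise weak equivalence, the map $e$ in \eqref{eq:path} is a hypercover, so $f\in\mathsf{W}$. Thus $\mathsf{W}$ contains all equivalences.

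Conversely, let $f\colon X\to Y$ be a morphism of $\EG_n$ that lies in $\mathsf{W}$. If $X$ is empty, taking $\cS=\pt$ shows that $Y$ has no classical points, so $f$ is a levelwise weak equivalence. Otherwise write $f=pjs$ as in Thm.~\ref{thm:factor}. Then $p\in\mathsf{W}$ and every $F(p)$ is a Kan fibration, so every $F(p)$ is a trivial fibration. By Step~2, $p$ is a hypercover. Hence $\mathsf{W}$ is the class of equivalences, and the second assertion of the theorem holds.

\emph{Step 4: the axioms.} Strong fibrations include the isomorphisms and the maps to the point. They are closed under composition and pullback by Lemmas~\ref{lem:horn} and~\ref{lem:closure}. Path objects exist by Thm.~\ref{thm:factor}, and two-out-of-three holds by Step~3. Finally, a strong fibration $p$ is an equivalence if and only if every $F(p)$ is a trivial fibration. This condition is stable under pullback, because $p$ is a levelwise fibration and so $F$ preserves its pullbacks.
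\end{proof}

\section{Morita invariance of shifted symplectic structures}

In this section we show that equivalences preserve both ingredients of a shifted symplectic structure, the tangent complex and the complex of shifted forms.

\subsection{The tangent complex}

The next statement is proved in \cite[Lemma~5.14]{CDSZ} under a finiteness condition, which our fibrant replacements need not satisfy.

\begin{proposition}\label{prop:tangent}
Let $n<\infty$. An equivalence $f\colon X\to Y$ in $\EG_n$ induces a quasi-isomorphism $\bT_xX\to\bT_{f(x)}Y$ for every $x\in\pi_0(X_0)$.
\end{proposition}

\begin{proof}
By Thm.~\ref{thm:cfo} it suffices to treat levelwise weak equivalences and hypercovers. The tangent complex is the increasing union of the subcomplexes formed by the simplicial levels $\le k$. The normalized piece $N_k(T_xX_\bu)$ is a natural summand of $T_xX_k$. This settles the levelwise case.

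Let $f$ be a hypercover with matching maps $q_k$. Let $K_\bu$ be the kernel of the surjection $T_xX_\bu\to T_{f(x)}Y_\bu$, and let $Z_k\subseteq K_k$ be the kernel of $T_xq_k$. Thus $Z_k$ consists of the vectors in $K_k$ all of whose faces vanish, and $Z_0=K_0$. Surjectivity of $T_xq_k$ gives exact sequences of complexes
\[
0\longrightarrow Z_k\longrightarrow N_kK\longrightarrow Z_{k-1}\longrightarrow0\qquad(k\ge1).
\]
So the total complex of $N_{\le k}K$ is quasi-isomorphic to a shift of $Z_k$. It is enough to show that $Z_k$ is acyclic for $k>n$.

For $k>n$ the horn map $X_k\to X(\Lambda^k_0)$ is a weak equivalence, and it factors through $q_k$. Hence $q_k$ is injective on classical points and $T_xq_k$ is injective in cohomology. A section of $q_k$ near $q_k(x)$ sends $q_k(x)$ to a classical point, which must then be $x$. So $T_xq_k$ is also surjective in cohomology, and its kernel is acyclic.
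\end{proof}

\subsection{The simplicial graded de Rham complex}

\begin{theorem}\label{thm:forms}
An equivalence $f\colon X\to Y$ of derived Lie $\infty$-groupoids induces a quasi-isomorphism $f^*\colon\mathcal{A}_k(Y)\to\mathcal{A}_k(X)$ for every $k\ge0$.
\end{theorem}

\begin{proof}
We may assume that $f$ is a Morita morphism. We use the Eilenberg--Moore comparison theorem \cite[Thm.~5.5.11]{Weibel}: a map of complete and exhaustive filtered complexes that induces an isomorphism on some page of the spectral sequences is a quasi-isomorphism. Filtering by the form degree $a$, we reduce to the complexes $\prod_c\hat\Omega^{a,\bu}(X_c)$ with $a$ fixed. We filter these by $c$. Put
\[
E^b(\cS)=H^b\bigl(\Omega^{a,\bu}(\cS),\Lie_Q\bigr),\qquad\cS\in\DMfd.
\]
The first page consists of the normalized cochain complexes of the cosimplicial vector spaces $E^b(X_\bu)$. If $f$ is a levelwise weak equivalence, it induces an isomorphism on this page by Lemma~\ref{lem:omega}.

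Let $f$ be a stalkwise weak equivalence. We show by the usual descent argument that $E^b(Y_\bu)\to E^b(X_\bu)$ is a quasi-isomorphism, which gives an isomorphism on the second page. We work with abelian sheaves on the essentially small site $\DMfd$, whose covering families are the ordinary open covers. Exactness is tested on stalks. The operator $\Lie_Q$ is $C^\infty$-linear, and taking sections is exact on sheaves of $C^\infty$-modules. So $E^b$ restricts on each $\cS$ to a sheaf of $C^\infty$-modules. In particular $E^b$ is a sheaf on $\DMfd$.

Choose an injective resolution $E^b\to I^\bu$. Let $\Z[\cS]$ be the free abelian sheaf on $\cS$, so that $I^r(\cS)=\Hom(\Z[\cS],I^r)$. For open $\cU\subseteq\cS$ the map $\Z[\cU]\to\Z[\cS]$ is injective. Hence $I^\bu$ restricts on $\cS$ to a flabby resolution of a fine sheaf, and $E^b(\cS)\to I^\bu(\cS)$ is a quasi-isomorphism. It follows that $E^b(X_\bu)$ is naturally quasi-isomorphic to the total complex of the first quadrant double complex $I^\bu(X_\bu)$.

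The stalks of $\Z[X_\bu]$ are the chain complexes of the stalks of $X$. So $\Z[X_\bu]\to\Z[Y_\bu]$ is a quasi-isomorphism. By injectivity, $I^r(Y_\bu)\to I^r(X_\bu)$ is a quasi-isomorphism for each $r$, and the result follows.
\end{proof}

\begin{corollary}\label{cor:transport}
Let $n<\infty$. An equivalence $f\colon X\to Y$ in $\EG_n$ induces a bijection between the cohomology classes of $m$-shifted symplectic forms on $Y$ and those on $X$.
\end{corollary}

\begin{proof}
Levelwise weak equivalences and hypercovers are surjective on classical points. For these, Prop.~\ref{prop:tangent} shows that a closed form $\omega$ is symplectic if and only if $f^*\omega$ is, and Thm.~\ref{thm:forms} gives the bijection. A section of a hypercover induces the inverse bijection. Now apply Thm.~\ref{thm:cfo}.
\end{proof}

\begin{example}\label{ex:product}
Thm.~\ref{thm:forms} fails for the subcomplex of finite forms. Let $\cM$ have a single coordinate $\xi$, of degree $-1$, with $Q\xi=1$. Then $\emptyset\to\cM$ is a weak equivalence. The forms $(d\xi)^a$ and $\xi(d\xi)^a$ are a basis of the finite forms on $\cM$, and $D(\xi(d\xi)^a)=\pm(d\xi)^a\pm(d\xi)^{a+1}$. So the closed form $(d\xi)^2$ has no finite primitive.
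\end{example}

\section{Composition of shifted lagrangian correspondences}

In this section we prove Thm.~\ref{thm:intro-main} and then give a condition under which composites are derived Lie $n$-groupoids. We fix $m\in\Z$ and $n<\infty$. All groupoids are essential $n$-groupoids.

\subsection{Equivalence of lagrangians}

A \emph{strict equivalence} $(L^1,\beta^1)\to(L^2,\beta^2)$ of lagrangians in $G$ is an equivalence $w\colon L^1\to L^2$ over $G$ such that $\beta^1-w^*\beta^2$ is exact. Two lagrangians are \emph{equivalent} if they are joined by a chain of strict equivalences. By Thm.~\ref{thm:cfo} and part \eqref{lag1} below, one gets the same relation by allowing only Morita morphisms $w$, as in \cite[Def.~6.5]{CDSZ}. For $G=\pt$ this relation is symplectic Morita equivalence.

\begin{lemma}\label{lem:lag}
Let $w\colon L\to\tilde L$ be an equivalence over a symplectic groupoid $(G,\omega)$.
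\begin{enumerate}
\item\label{lag1} Let $\tilde\beta$ be an isotropic structure on $\tilde L$. If $\tilde\beta$ is lagrangian, so is $w^*\tilde\beta$. The converse holds if $w$ is a levelwise weak equivalence.
\item\label{lag2} For every isotropic structure $\beta$ on $L$ there is an isotropic structure $\tilde\beta$ on $\tilde L$ such that $\beta-w^*\tilde\beta$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
By Prop.~\ref{prop:tangent}, the maps \eqref{eq:lag} at $x$ and at $w(x)$ differ by composition with quasi-isomorphisms. This gives \eqref{lag1}.

The pullback of $\omega$ to $\tilde L$ becomes exact on $L$. By Thm.~\ref{thm:forms} it therefore has a primitive $\beta_0$ on $\tilde L$. By the same theorem the closed form $\beta-w^*\beta_0$ is cohomologous to $w^*\beta_1$ for some closed $\beta_1$. For \eqref{lag2} take $\tilde\beta=\beta_0+\beta_1$.
\end{proof}

The next two lemmas are versions of \cite[Ex.~6.7 and Thm.~6.10]{CDSZ}, and the linear algebra goes back to \cite{PTVV,Calaque}. We give short proofs to show that no boundedness of the tangent complexes is needed.

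\begin{lemma}\label{lem:legs}
An isotropic correspondence $L\colon G^1\dashrightarrow G^2$ whose legs $\Phi^1$ and $\Phi^2$ are equivalences is lagrangian.
\end{lemma}

\begin{proof}
The quotient of $\N_L$ by the subcomplex $\bT G^2[-1]$ is a cone of $\bT\Phi^1$, which is acyclic by Prop.~\ref{prop:tangent}. On this subcomplex the map \eqref{eq:lag} is the quasi-isomorphism $-(\bT\Phi^2)^*\lambda^{\omega^2}$.
\end{proof}

Given correspondences $(L,\beta)\colon G^1\dashrightarrow G^2$ and $(L',\beta')\colon G^2\dashrightarrow G^3$, we write
\[
L*L'=(L\times_{G^2}L',\ \pr_1^*\beta+\pr_2^*\beta')
\]
whenever the fibre product exists.

\begin{lemma}\label{lem:strict}
Let $L$ and $L'$ be lagrangian. If one of the legs $\Phi\colon L\to G^2$ and $\Psi\colon L'\to G^2$ is a strong fibration, then $L*L'$ is a lagrangian correspondence $G^1\dashrightarrow G^3$.
\end{lemma}

\begin{proof}
The fibre product lies in $\EG_n$ by Lemma~\ref{lem:closure}, and it is clearly isotropic. Fix a classical point. The map $\theta=\bT\Phi-\bT\Psi\colon\bT L\oplus\bT L'\to\bT G^2$ is surjective, with kernel $C=\bT(L*L')$. Consider the subcomplex
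\[
S=\{(u,v_1,v_2;u',v_2',v_3)\in\N_L\oplus\N_{L'}\mid\theta(u,u')=0,\ v_2=v_2'\}.
\]
The quotient by $S$ is a cone of the identity of $\bT G^2$. So the sum of the maps \eqref{eq:lag} for $L$ and $L'$ restricts to a quasi-isomorphism $S\to(\bT L\oplus\bT L')^*[m-1]$.

The complex $S$ contains $\bT G^2[-1]$, with quotient $\N_{L*L'}$. On $\bT G^2[-1]$ our map is $-\theta^*\lambda^{\omega^2}$, which is a quasi-isomorphism to the annihilator of $C$. Hence the induced map of quotients $\N_{L*L'}\to C^*[m-1]$ is a quasi-isomorphism. This is the map \eqref{eq:lag} for $L*L'$.
\end{proof}

\subsection{Weinstein's category}

Let $(G,\omega)$ be symplectic. By Thm.~\ref{thm:factor} the diagonal factors as
\[
G\xrightarrow{\ w\ }P_G\xrightarrow{(p_0,p_1)}G\times G,
\]
an equivalence followed by a strong fibration. Both $p_0$ and $p_1$ are strong fibrations and equivalences. Apply Lemma~\ref{lem:lag}\eqref{lag2} to the zero isotropic structure on the diagonal. We obtain a form $\beta_P$ such that $D\beta_P=p_1^*\omega-p_0^*\omega$ and $w^*\beta_P$ is exact. By Lemma~\ref{lem:legs}, $(P_G,\beta_P)$ is a lagrangian correspondence $G\dashrightarrow G$. We fix one for each $G$.

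\begin{theorem}\label{thm:weinstein}
\begin{enumerate}
\item\label{w1} For all lagrangian correspondences $L\colon G^1\dashrightarrow G^2$ and $L'\colon G^2\dashrightarrow G^3$, the homotopy pullback $L*P_{G^2}*L'$ is a lagrangian correspondence $G^1\dashrightarrow G^3$.
\item\label{w2} The rule $[L']\circ[L]=[L*P_{G^2}*L']$ makes the $m$-shifted symplectic essential $n$-groupoids and the equivalence classes of lagrangian correspondences into a category. The identities are the diagonals.
\item\label{w3} If $L\to G^2$ and $L'\to G^2$ are levelwise transversal and one of them is a Kan fibration, then $L*L'$ is a lagrangian correspondence and represents $[L']\circ[L]$.
\item\label{w4} The composition does not depend on the choice of the $P_G$.
\item\label{w5} A correspondence whose legs are equivalences is an isomorphism. In particular, symplectic Morita equivalences in $\EG_n$ give isomorphisms.
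\end{enumerate}
\end{theorem}

\begin{proof}
Write $P=P_{G^2}$.

\eqref{w1} By Lemma~\ref{lem:strict}, $P*L'$ is lagrangian. Its leg to $G^2$ is the composite of the strong fibrations $P\times_{G^2}L'\to G^2\times L'\to G^2$. So the lemma applies a second time.

\eqref{w2} The projection $L*P*L'\to L\times L'$ is a base change of $(p_0,p_1)$, hence a strong fibration. By Thm.~\ref{thm:cfo}, a strict equivalence with target $L$ or $L'$ therefore pulls back to an equivalence with target $L*P*L'$. The forms again differ by an exact form, so the rule is well defined. It is associative because both bracketings of a triple composite equal $L*P_{G^2}*L'*P_{G^3}*L''$.

Composing $L$ with the diagonal of $G^2$ gives $L*P$. The map
\begin{equation}\label{eq:unit}
L\longrightarrow L*P
\end{equation}
induced by $w$ is a section of a base change of $p_0$, so it is an equivalence. It commutes with the legs. As $w^*\beta_P$ is exact, it is a strict equivalence. The other unit law is symmetric.

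\eqref{w3} By symmetry we may assume that $L'\to G^2$ is a Kan fibration. Suppose first that it is a strong fibration. Then $L*L'\to L*P*L'$ is the base change of \eqref{eq:unit} along a strong fibration, and so it is a strict equivalence.

In general we may assume $L'$ is nonempty. Apply Prop.~\ref{prop:reedy} to $L'\to G^2\times G^3$ to get a levelwise weak equivalence $L'\to\tilde L'$ over $G^2\times G^3$. The composite $\tilde L'\to G^2\times G^3\to G^2$ is an $\sfib$-Kan fibration and a fibration in level $0$. By Prop.~\ref{prop:kan} it is a strong fibration. By Lemma~\ref{lem:lag}, $\tilde L'$ has a lagrangian structure for which $L'\to\tilde L'$ is a strict equivalence. By the first case, $L*\tilde L'$ represents $[L']\circ[L]$.

Now $L\times_{G^2}L'$ is a derived Lie $\infty$-groupoid by Lemma~\ref{lem:horn}\eqref{horn1}. By transversality and \ref{D1}, its map to $L\times_{G^2}\tilde L'$ is a levelwise weak equivalence. Lemmas~\ref{lem:closure}\eqref{closure1} and~\ref{lem:lag}\eqref{lag1} show that $L*L'$ lies in $\EG_n$, is lagrangian, and is equivalent to $L*\tilde L'$.

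\eqref{w4} Let $P'$ be another choice. It is equivalent to the diagonal, so by \eqref{w3} we have $[L*P'*L']=[L']\circ[P']\circ[L]=[L']\circ[L]$.

\eqref{w5} After replacing $L$ with $P_{G^1}*L*P_{G^2}$, we may assume that both legs are also strong fibrations. Let $L^t$ be $L$ with its legs exchanged and with the form $-\beta$. The diagonal map $L\to L*L^t$ is a section of a base change of a leg, so it is an equivalence. It pulls the lagrangian structure back to zero. The leg $L\to G^1$ is a strict equivalence from this zero structure to the diagonal of $G^1$. Thus $[L^t]\circ[L]=\id$, and likewise $[L]\circ[L^t]=\id$. Finally, a Morita morphism $f\colon G^1\to G^2$ with $f^*\omega^2-\omega^1=D\eta$ defines such a correspondence $(G^1,(\id,f),\eta)$ by Lemma~\ref{lem:legs}.
\end{proof}

The Kan hypothesis in \eqref{w3} cannot be dropped, as the example in \cite[Rem.~6.14]{CDSZ} shows.

\subsection{Sprays and strict models}

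A finite-dimensional family of perturbations can take the place of Prop.~\ref{prop:reedy}. We name such families after Gromov's dominating sprays \cite{Gromov}. In this subsection $n\ge1$.

\begin{definition}
Let $\Phi\colon K\to G$ be a morphism of Lie groupoids. A \emph{spray} along $\Phi$ consists of a representation $E\to K_0$ of $K$, an invariant fibrewise star-shaped open neighbourhood $U\subseteq E$ of the zero section, and a morphism $\sigma\colon K\ltimes U\to G$. We require that $\sigma$ restrict to $\Phi$ on the zero section, and that $\sigma_0\colon U\to G_0$ be transversal to the orbits of $G$ at the points of the zero section.
\end{definition}

\begin{proposition}\label{prop:spray}
Let $(G,\omega)$ be an $m$-shifted symplectic Lie groupoid, and let $(K,\Phi,\beta)$ be a lagrangian in $G$, where $K$ is a Lie groupoid. If $\Phi$ admits a spray, then $K$ is equivalent to a lagrangian $\tilde K$ with the following properties: $\tilde K$ is a quasi-smooth derived Lie $1$-groupoid, $\tilde K\to G$ is a strong fibration, and the lagrangian structure is finite.
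\end{proposition}

\begin{proof}
As in \cite[\S\,7.2.3]{CDSZ}, let $\cZ$ be the derived zero locus of the tautological section of the pullback of $E$ to $U$, and put $V=K\ltimes\cZ$. The zero section $z\colon K\to V$ is a levelwise weak equivalence, with left inverse the projection $\pi$. We regard $\sigma$ as a morphism $V\to G$.

Each $V_c$ has fibre coordinates $y^i$ of degree $0$ and $\xi^i$ of degree $-1$, with $Q\xi^i=y^i$. The simplicial maps and the changes of trivialization act on $y$ and $\xi$ by the same matrices. So the vector fields $\kappa=\sum_i\xi^i\,\partial/\partial y^i$ are globally defined and compatible with the simplicial maps. The commutator $\varepsilon=[Q,\kappa]$ generates the scalings $m_t(y,\xi)=(ty,t\xi)$. Define $H=(-1)^{b+c+1}\Lie_\kappa$ on $\hat\Omega^{a,b}(V_c)$. Since $\Lie_\kappa$ commutes with $d$ and $\delta$, we have $DH+HD=\Lie_\varepsilon$.

The form $\alpha=\sigma^*\omega-\pi^*\Phi^*\omega$ is closed and satisfies $m_0^*\alpha=0$. Also $\Lie_\varepsilon m_t^*\alpha=t\frac{d}{dt}m_t^*\alpha$. Hence the finite form
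\[
\eta=\pi^*\beta+H\int_0^1m_t^*\alpha\,\frac{dt}{t}
\]
satisfies $D\eta=\sigma^*\omega$ and $z^*\eta=\beta$. By Lemma~\ref{lem:lag}\eqref{lag1}, $(V,\eta)$ is a lagrangian equivalent to $K$.

By Lemmas~\ref{lem:lag} and~\ref{lem:legs}, the Lie groupoid $G^I$ is a lagrangian correspondence equivalent to the diagonal. Its form is finite because $G^I$ has no variables of negative degree. By Thm.~\ref{thm:weinstein}, $V'=V*G^I$ is equivalent to $V$. It is a quasi-smooth derived Lie $1$-groupoid with a finite lagrangian structure, and $e\colon V'\to G$ is a Kan fibration.

Let $O$ be the open subset of $|V'_0|=U\times_{G_0}G_1$ on which $e_0$ is a submersion. By the transversality condition on $\sigma_0$, it contains the classical locus. It is also invariant. Indeed, if an arrow $g$ has its source in $O$, then $e_1$ is a submersion at $g$ by the Kan condition, and hence $e_0$ is a submersion at the target of $g$. So the restriction $\tilde K=V'|_O$ is a strong fibration over $G$, and $\tilde K\to V'$ is a levelwise weak equivalence.
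\end{proof}

\begin{theorem}\label{thm:strict}
Let $G^2$ be an $m$-shifted symplectic Lie groupoid whose diagonal $G^2\to G^2\times G^2$ admits a spray. Let $L\colon G^1\dashrightarrow G^2$ and $L'\colon G^2\dashrightarrow G^3$ be lagrangian correspondences that are derived Lie $n$-groupoids. Then $[L']\circ[L]$ is represented by a derived Lie $n$-groupoid. The representative is quasi-smooth if $L$ and $L'$ are, and its lagrangian structure is finite if theirs are.
\end{theorem}

\begin{proof}
Apply Prop.~\ref{prop:spray} to the diagonal to obtain $\tilde K$. By Thm.~\ref{thm:weinstein}, $L*\tilde K*L'$ represents the composite. It has the stated properties by Lemma~\ref{lem:closure}\eqref{closure2}, since transversal fibre products do not raise the amplitude.
\end{proof}

\begin{example}\label{ex:spray}
Let a Lie group $H$ act on a manifold $N$. Suppose there is a finite-dimensional $H$-invariant space $W$ of vector fields that spans every tangent space. Let $U\subseteq N\times W$ be the set of $(x,w)$ such that the integral curve of $w$ from $x$ exists up to time $1$, and let $\phi(x,w)$ be its endpoint. The set $U$ is open, invariant and fibrewise star-shaped. The map $(x,w)\mapsto(x,\phi(x,w))$ is equivariant, and it is a submersion at $w=0$. So it defines a spray along the diagonal of $H\ltimes N$.

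Such a space $W$ exists whenever the action factors through a transitive action of a Lie group $H'$: take the fundamental vector fields of $H'$.
\end{example}

\section{Symplectic reduction at arbitrary orbits}

In this section we apply the composition theorem to hamiltonian spaces in the sense of Xu \cite{Xu}. The description of reduction as a lagrangian intersection is due to Calaque \cite{Calaque} and Safronov \cite{Safronov}.

\subsection{The general case}

Let $(\Gamma,\Omega)$ be a $1$-shifted symplectic Lie groupoid with Lie algebroid $A$, and let $(M,\mu,\omega)$ be a hamiltonian $\Gamma$-space. Let $\orbit$ be an orbit, with its structure of immersed submanifold and its canonical $2$-form $\Omega_\orbit$. By \cite[\S\,7.2.1]{CDSZ}, $(\Gamma\ltimes M,\omega)$ and $(\Gamma\ltimes\orbit,\Omega_\orbit)$ are lagrangians in $\Gamma$. Both maps to $\Gamma$ are Kan fibrations, since their horn maps are isomorphisms.

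Props.~\ref{prop:reedy} and~\ref{prop:kan} factor the second map as
\[
\Gamma\ltimes\orbit\xrightarrow{\ j\ }R\longrightarrow\Gamma,
\]
a levelwise weak equivalence followed by a strong fibration. By Lemma~\ref{lem:lag}, $R$ has a lagrangian structure $\eta$ such that $j^*\eta-\Omega_\orbit$ is exact. We define the \emph{symplectic quotient} by
\[
M\qu\Gamma=(\Gamma\ltimes M)\times_\Gamma R,\qquad\omega^{\mathrm{red}}=\pr_1^*\omega-\pr_2^*\eta.
\]

\begin{theorem}\label{thm:reduction}
\begin{enumerate}
\item\label{r1} The symplectic quotient is a $0$-shifted symplectic essential $1$-groupoid. It is the homotopy pullback of the two lagrangians, and up to symplectic Morita equivalence it does not depend on any choices.
\item\label{r2} Its classical points form the nerve of the action groupoid $\Gamma\ltimes\mu^{-1}(\orbit)$. Its tangent complex at $x\in\mu^{-1}(\orbit)$ is quasi-isomorphic to
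\[
A_c\longrightarrow T_xM\longrightarrow T_c\Gamma_0/T_c\orbit,\qquad c=\mu(x),
\]
in degrees $-1,0,1$. The maps are the infinitesimal action and the map induced by $T_x\mu$.
\item\label{r3} If $\mu$ is transversal to $\orbit$, the quotient is symplectically Morita equivalent to $\Gamma\ltimes\mu^{-1}(\orbit)$ with the form $\omega-\mu^*\Omega_\orbit$.
\item\label{r4} If $\Gamma$ is weakly symplectically linearizable at $\orbit$, the quotient is symplectically Morita equivalent to the quotient of \cite[Thm.~1.3]{CDSZ}.
\item\label{r5} If $\Gamma\ltimes\orbit\to\Gamma$ or the diagonal of $\Gamma$ admits a spray, the quotient is symplectically Morita equivalent to a quasi-smooth derived Lie $1$-groupoid with a finite symplectic form.
\end{enumerate}
\end{theorem}

\begin{proof}
By Thm.~\ref{thm:weinstein}\eqref{w3}, the quotient represents the composite of
\[
(\Gamma\ltimes M,\omega)\colon\pt\dashrightarrow\Gamma\qquad\text{and}\qquad(\Gamma\ltimes\orbit,-\Omega_\orbit)\colon\Gamma\dashrightarrow\pt.
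\]
This proves \eqref{r1}.

The classical points are given by \ref{D1}. The tangent complex is the kernel of the surjection $\bT(\Gamma\ltimes M)\oplus\bT R\to\bT\Gamma$, so it is quasi-isomorphic to the shifted cone of that map. In the cone we may replace $\bT R$ with $\bT(\Gamma\ltimes\orbit)$, by Prop.~\ref{prop:tangent}. The latter is a subcomplex of $\bT\Gamma$ with quotient $T_c\Gamma_0/T_c\orbit$. This proves \eqref{r2}.

In level $k$ the two lagrangians are the base changes of $M\to\Gamma_0$ and $\orbit\to\Gamma_0$ along the submersion $\Gamma_k\to\Gamma_0$. So in case \eqref{r3} they are levelwise transversal, and Thm.~\ref{thm:weinstein}\eqref{w3} applies.

In case \eqref{r4}, \cite[Prop.~7.4]{CDSZ} provides a lagrangian that is equivalent to $\Gamma\ltimes\orbit$ and whose map to $\Gamma$ is a levelwise fibration. The quotient defined there is its fibre product with $\Gamma\ltimes M$. Since $\Gamma\ltimes M\to\Gamma$ is a Kan fibration, Thm.~\ref{thm:weinstein}\eqref{w3} applies again.

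Part \eqref{r5} follows from Prop.~\ref{prop:spray} in the first case and from Thm.~\ref{thm:strict} in the second.
\end{proof}

\subsection{The classical moment map theories}

\begin{corollary}\label{cor:classical}
Let $\Gamma$ be one of the following $1$-shifted symplectic groupoids:
\begin{enumerate}
\item the coadjoint action groupoid $H\ltimes\mathfrak{h}^*$ of a Lie group $H$;
\item the conjugation groupoid $H\ltimes H$ of a quadratic Lie group \cite{AMM,Xu};
\item the dressing action groupoid $H\ltimes H^*$ of a complete Manin triple of Lie groups $(D,H,H^*)$ \cite{Lu}, \cite[\S\,7.6]{CDSZ}.
\end{enumerate}
For every hamiltonian $\Gamma$-space $M$ and every orbit $\orbit$, the quotient $M\qu\Gamma$ is represented by a quasi-smooth derived Lie $1$-groupoid with a finite $0$-shifted symplectic form.
\end{corollary}

\begin{proof}
The three actions factor through transitive actions. These are the affine action of $H\ltimes\mathfrak{h}^*$ on $\mathfrak{h}^*$, the action of $H\times H$ on $H$ by left and right multiplication, and the action of $D$ on $D/H\cong H^*$. Now apply Ex.~\ref{ex:spray} and Thm.~\ref{thm:reduction}\eqref{r5}.
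\end{proof}

The corollary covers the nonzero nilpotent orbits of $\mathbf{SL}(2,\R)$, at which no linearization exists \cite[Lemma~7.14]{CDSZ}. In case (3) the Lie bialgebra need not be coboundary.

\end{document}
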